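# Stability of solitons, peakons and cuspons in the Salerno model with competing nonlinearities

Claude

*Autonomous unpublished manuscript*

## Abstract

The Salerno lattice with onsite self-focusing and intersite self-defocusing carries regular solitons, peakons and cuspons, whose stability has so far been studied numerically. We treat the problem rigorously. In every dimension, the positive cuspon with a given set of peaks exists under an explicit necessary and sufficient condition. It is unique and nonlinearly stable, and it always violates the Vakhitov-Kolokolov (VK) criterion. Peakons are found exactly. The single peakon is nonlinearly stable, whereas every bound state of peakons is unstable. In one dimension, the VK criterion is proved along the whole regular family, and the stability exchange of bound states is established for any number of peaks, with an exact count of unstable eigenvalues. The instability island is proved to exist and to be confined to low frequencies. Its border next to the peakon is found in a sharp asymptotic form.

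## I. INTRODUCTION

The stability of solitons in a nonintegrable lattice is usually accessible to analysis only when the sites are weakly coupled or the solitons are broad. A standard test case is the Salerno model [1,2], which contains the cubic terms of both the discrete nonlinear Schrödinger (DNLS) and Ablowitz-Ladik equations:

$$i\dot\Phi_n=-(1+\mu|\Phi_n|^2)(A\Phi)_n-2|\Phi_n|^2\Phi_n .\tag{1}$$

Here $n\in\mathbb Z^d$, and $(A\Phi)_n$ is the sum of $\Phi$ over the $2d$ neighbors of $n$. We take $\mu<0$, so that the nonlinearities compete.

This case was introduced by Gómez-Gardeñes, Malomed, Floría and Bishop [3], with dipolar condensates in deep optical lattices in mind. They continued solitons $\Phi\propto e^{-i\omega_bt}$ numerically in $\mu$, and saw regular solitons turn into a peakon and then into cuspons. The computed family was stable outside a small island. The VK criterion, whose applicability was left unproved, agreed with the computations for regular solitons but not for cuspons. In-phase and out-of-phase pairs exchanged stability at the peakon. Similar computations were made for $d=2$ [4], and recent reviews [5] rest on these numerical results.

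For the continuum limit of Eq. (1), Kevrekidis, Pelinovsky and Ross [6] proved a criterion of energetic stability, and found numerically a stable window next to the peakon. Natali, Pelinovsky and Wang [7] attributed that window, again numerically, to the finite-difference scheme. For lattices of the DNLS type, stability is known for energy minimizers [8], multipeak states have been analyzed near the anticontinuum limit [9], and broad solitons near the continuum limit [10].

The present work proves the stability picture of Ref. [3] for static solitons, and sharpens it. We borrow several ideas: convexity in the density as a source of uniqueness [11], variational problems in invariant cones of unimodal sequences [12], positivity in Fourier space as a source of spectral information [13], and the standard derivation of the VK criterion from the Morse index [14]. What has to be supplied for the last of these is the Morse index of the lattice soliton at all parameter values.

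The paper is organized as follows. Section II rewrites the model. Section III constructs the three kinds of solitons. Section III A proves that positive cuspons and the single peakon are stable in every dimension, and that the VK criterion governs the regular solitons of the chain. Section III B deals with bound states. Section IV locates the instability island, and Section V concludes. The results are set in italics.

## II. INVARIANTS AND LINEARIZATION

Put $g=2/|\mu|$ and $\Phi=|\mu|^{-1/2}e^{igt}\phi$. Equation (1) becomes

$$i\dot\phi_n=D_n(L\phi)_n,\qquad D_n=1-|\phi_n|^2,\qquad L=g-A,\tag{2}$$

a smooth differential equation in $\ell^2$. It conserves $H=\langle\phi,L\phi\rangle$. Moreover, $\dot D_n=-2D_n\,\mathrm{Im}[\bar\phi_n(L\phi)_n]$, and these imaginary parts add up to zero. Hence the sign of each $D_n$ is conserved, and so is $P=\prod_nD_n$. The norm of Ref. [3] is $N/|\mu|$, where $N=-\ln|P|$.

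Let $E=-\omega_b>2d$ and $\lambda=E-g$. A soliton is a solution $\phi=e^{i\lambda t}u$ with $0\ne u\in\ell^2$, so that

$$D_n(Lu)_n+\lambda u_n=0.\tag{3}$$

Stability always means nonlinear orbital stability in the distance $\Delta(t)=\min_\alpha\|\phi(t)-e^{i\alpha}u\|$. An operator is called positive definite if it is bounded below by a positive constant.

Let $u$ be real and $\lambda\neq0$. Then no $D_n$ vanishes, and $u$ is a critical point of $\mathcal F=H+\lambda N$. Put $w=u/D$ and

$$L_-=L+\frac{\lambda}{D},\qquad L_+=L+\lambda\frac{1+u^2}{D^2}=L_-+2\lambda w^2 .\tag{4}$$

Both operators have essential spectrum $[E-2d,E+2d]$, and $L_-u=0$. A perturbation $a+ib$ changes $\mathcal F$ by $\langle a,L_+a\rangle+\langle b,L_-b\rangle$ at second order. It obeys the linearized equations $\dot a=DL_-b$, $\dot b=-DL_+a$. Thus $\Lambda\ne0$ is in the linearized spectrum exactly when $-\Lambda^2$ is in the spectrum of

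$$T=DL_+DL_- .$$

An eigenvalue $\Lambda>0$ implies instability. Indeed, fixing the phase at a site where $u_n\neq0$ gives a smooth equation with equilibrium $u$ and the same nonzero eigenvalues. An equilibrium of a $C^2$ equation in a Banach space is unstable if its linearization has spectrum in the open right half-plane [15].

If $u$ is positive, $L_-u=0$ gives

$$\langle\phi,L_-\phi\rangle=\sum_{\text{bonds }nm}u_nu_m\left|\frac{\phi_n}{u_n}-\frac{\phi_m}{u_m}\right|^2 .\tag{5}$$

So $L_-\ge0$, and $L_-$ is positive definite on $u^\perp$. Conversely, $L_-\geq0$ forces $u$ to have one strict sign, by the Perron-Frobenius argument.

If $L_+$ is invertible, a positive soliton continues analytically in $(g,E)$. It stays positive, because $0$ remains the lowest eigenvalue of $L_-$. Differentiating $Lu+\lambda w=0$ at fixed $g$ gives

$$\frac{dN}{d\omega_b}=2X,\qquad X=\langle w,L_+^{-1}w\rangle .\tag{6}$$

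The VK criterion predicts stability for $X<0$ and instability for $X>0$.

## III. STATIONARY DISCRETE SOLITONS

**Peakons.** By Eq. (3), a site with $|u_n|=1$ requires $\lambda=0$, that is,

$$|\mu|=2/|\omega_b| .\tag{7}$$

Then $g>2d$, so $L$ is positive definite. Equation (3) says that $(Lu)_n=0$ outside the finite set $S$ of sites where $|u_n|=1$. This linear problem has a unique solution for any values prescribed on $S$. If those values have modulus one, the maximum principle gives $|u_n|\le2d/g<1$ outside $S$.

*Thus the solitons on the line (7) are parametrized by a finite nonempty set $S$ of peaks and an arbitrary phase at each peak.* The single peakon is the lattice Green's function normalized by $u_0=1$. It satisfies $Lu=m\delta_0$ with $m>0$. For $d=1$,

$$u_n=e^{-\gamma|n|},\qquad g=2\cosh\gamma,\qquad m=2\sinh\gamma .\tag{8}$$

For $\omega_b=-2.091$ and $-3.086$, Eq. (7) gives $|\mu|=0.956$ and $0.648$. The numerical values in Ref. [3] are $0.956$ and $0.645$.

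**Cuspons.** Let $\lambda>0$. A code is a sequence $\sigma_n\in\{0,\pm1\}$ with finite support $S$, the set of peaks. Its cell consists of the real $u\in\ell^2$ with $\sigma_nu_n>1$ on $S$ and $|u_n|<1$ elsewhere. Cells are open and convex, and each real soliton lies in one of them. Let $A_S$ be the restriction of $A$ to $S$, and $\rho(S)$ its largest eigenvalue.

*A positive soliton with the nonempty set of peaks $S$ exists if and only if $g>\rho(S)$, and it is unique. In particular, the single cuspon exists for all $\mu<0$ and $E>\max(g,2d)$. If $g\geq2d$, each nonzero code carries exactly one real soliton, and there are no other real solitons.*

For necessity, note that a positive soliton satisfies $[(g-A_S)u]_n\ge(Lu)_n=-\lambda w_n>0$ on $S$. Pairing this with a nonnegative top eigenvector of $A_S$ gives $g>\rho(S)$.

For existence, let $g>\rho(S)$. On any cell with support $S$,

$$\mathcal F(u)\ge(E-2d)\sum_{n\notin S}u_n^2+\sum_{n\in S}\left[(g-\rho(S))u_n^2-4d|u_n|-\lambda\ln(u_n^2-1)\right].$$

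Hence $\mathcal F$ is bounded below and minimizing sequences are bounded. Further, $\mathcal F$ is the sum of $\langle u,(E-A)u\rangle$, the nonnegative terms $\lambda[-\ln(1-u_n^2)-u_n^2]$ with $n\notin S$, and finitely many one-site terms. It is therefore weakly lower semicontinuous on the closed cell, with the value $+\infty$ if some $u_n^2=1$. So the minimum is attained inside the cell and solves Eq. (3).

For the positive code we may replace the minimizer by $|u|$. A nonnegative solution that vanishes at one site vanishes at its neighbors, and hence everywhere. The minimizer is thus strictly positive.

Uniqueness follows from an exact identity. Let $u$ be a positive soliton, and let $\phi\in\ell^2$ be any complex sequence with the same signs of the $D_n$. Then

$$\mathcal F(\phi)-\mathcal F(u)=\langle\phi,L_-\phi\rangle+\lambda\sum_n\left(s_n-1-\ln s_n\right),\qquad s_n=\frac{1-|\phi_n|^2}{1-u_n^2}>0 .\tag{9}$$

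To check it, insert $L=L_--\lambda/(1-u^2)$ into $H(\phi)-H(u)$ and use $L_-u=0$. Both terms on the right are nonnegative. By Eq. (5), they vanish together only for $\phi=e^{i\alpha}u$.

Finally, let $g\ge2d$. Then $g>\rho(S)$ for all finite $S$, and $L\ge0$. The first expression for $L_+$ in Eq. (4) shows that $\mathcal F$ is strictly convex on each cell. Each cell therefore has exactly one critical point, which is $u=0$ for the zero code.

**Regular solitons.** Let $d=1$ and $\kappa=-\lambda>0$, so that $2<E<g$. A positive soliton has $u_n<1$, as Eq. (3) shows at its maximum. We may write

$$(E-A)u=R(u),\qquad R(s)=\frac{\kappa s^3}{1-s^2},\qquad L_+=E-A-R'(u).\tag{10}$$

Let $\ell_0^2$ be the space of sequences with $a_0=0$.

*For all $2<E<g$ there is, up to translation, exactly one positive soliton of largest amplitude. Centered at $n=0$, it is even, nonincreasing in $|n|$, and analytic in $(g,E)$. Its operator $L_+$ is positive definite on $\ell^2_0$. On $\ell^2$, $L_+$ is invertible and has exactly one negative eigenvalue.*

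We call this solution the regular soliton. The proof has three steps.

Step 1: existence. Let $\hat u(k)=\sum_nu_ne^{-ikn}$. Call a function bell-shaped if it is nonnegative, even, and nonincreasing away from the origin. On $\mathbb Z$, on $\mathbb R$ and on the circle, the convolution of two bell-shaped functions is bell-shaped. This is evident for indicators of centered intervals, and the general case follows by superposition.

Let $\mathcal K$ be the closed convex cone of those $u\in\ell^2$ for which both $u$ and $\hat u$ are bell-shaped. It is closed under pointwise products. It is preserved by $(E-A)^{-1}$, whose kernel and symbol are both bell-shaped. Since $R$ has nonnegative Taylor coefficients, $R(u)$ and $R'(u)$ lie in $\mathcal K$ whenever $u\in\mathcal K$ and $u_0<1$.

With $\|v\|_E^2=\langle v,(E-A)v\rangle$ we have

$$\mathcal F(v)=\|v\|_E^2-\mathcal V(v),\qquad \mathcal V(v)=\kappa\sum_{j\ge2}\frac1j\sum_nv_n^{2j}.$$

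For $v\ne0$, the function $\mathcal F(tv)$ is strictly concave in $t^2$. It increases at first and tends to $-\infty$ as $t\|v\|_\infty\to1$. It has a unique, nondegenerate maximum at some $t>0$, whose value $J(v)$ depends smoothly on $v$.

Take a sequence minimizing $J$ on $\mathcal K\setminus\{0\}$, normalized by $\|v\|_E=1$. Monotonicity gives $v_n\le C(1+|n|)^{-1/2}$. Hence a subsequence converges weakly in $\ell^2$ and strongly in $\ell^4$ to some $u\in\mathcal K$. Whenever $tu_0<1$,

$$\mathcal F(tu)\le t^2-\mathcal V(tu)\le\inf J .$$

So $u\neq0$ and $u$ is a minimizer. Rescale $u$ so that the maximum is at $t=1$, and put $\tilde u=(E-A)^{-1}R(u)\in\mathcal K$. The derivative of $J$ at $u$ in the admissible direction $\tilde u-u$ is $-2\|\tilde u-u\|_E^2$. It cannot be negative, so $u$ solves Eq. (10).

Step 2: the Morse index. By Eq. (10), $u\in\ell^1$, so $\hat u$ is bounded. Define $p=\hat u/2\pi$ on $(-\pi,\pi)$, and $p=0$ on the rest of the real line. The function $U(x)=\int p(k)e^{ikx}dk$ interpolates $u$, and

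$$R(U(x))=\int_{\mathbb R}\Psi(k)e^{ikx}dk,\qquad\Psi=\kappa\sum_{j\ge1}p^{*(2j+1)} .$$

The convolutions here are on $\mathbb R$. The power $p^{*j}$ is supported in $[-j\pi,j\pi]$ and bounded by $\|p\|_\infty u_0^{j-1}$. Hence $\Psi$ is continuous, bell-shaped and exponentially decaying. It is positive everywhere, because $p>0$ near $0$. Equation (10) reads

$$(E-2\cos k)\,p(k)=\sum_{j\in\mathbb Z}\Psi(k+2\pi j),\qquad|k|<\pi .\tag{11}$$

In particular, $p$ is bounded away from zero on $(-\pi,\pi)$. It is thus a positive multiple of the indicator of this interval plus a bell-shaped function. The triple convolution of that indicator decreases strictly on $(0,3\pi)$, and therefore so does $\Psi$.

Consider the odd sequence $y_n=U'(n)$, for which $\hat y=2\pi i\,kp(k)$. We have $R'(u_n)y_n=\int ik\Psi(k)e^{ikn}dk$. Together with Eq. (11), this gives

$$\frac{\widehat{L_+y}(k)}{2\pi i}=2\pi\sum_{j\ge1}j\left[\Psi(2\pi j-k)-\Psi(2\pi j+k)\right]\equiv h(k)>0,\qquad0<k<\pi .\tag{12}$$

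On odd sequences, $L_+$ is unitarily equivalent to an operator on $L^2(0,\pi)$. That operator is multiplication by $E-2\cos k$ minus the integral operator with kernel

$$\frac1{2\pi}\left[\hat V(k-k')-\hat V(k+k')\right],\qquad V=R'(u).$$

The kernel is nonnegative, since $\hat V$ is bell-shaped on the circle.

Suppose the bottom $e$ of the spectrum were nonpositive. It would be an eigenvalue, and, since the kernel is nonnegative, it would have an eigenfunction $\chi\ge0$. Equation (12) would give $e\int_0^\pi\chi\,kp\,dk=\int_0^\pi\chi h\,dk>0$, a contradiction. So $L_+$ is positive definite on odd sequences.

On $\ell_0^2$ the two half-lines decouple, and each is equivalent to the odd problem. Thus $L_+$ is positive definite on the hyperplane $\ell_0^2$. Since $\langle u,L_+u\rangle=-2\kappa\sum_nu_n^2w_n^2<0$, it has exactly one negative eigenvalue and no kernel.

Step 3: uniqueness. Positivity on $\ell_0^2$ yields a maximum principle: if $z_0\ge0$ and $(L_+z)_n\ge0$ for $n\ne0$, then $z\ge0$. Indeed, $z^-=\max(-z,0)$ lies in $\ell_0^2$, and $0\le\langle z^-,L_+z\rangle\le-\langle z^-,L_+z^-\rangle$.

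Let $\tilde u$ be a positive soliton with $\tilde u_0\ge u_0$. Convexity of $R$ gives $L_+(\tilde u-u)\ge0$, so $\tilde u\ge u$. But $\sum_n[u_nR(\tilde u_n)-\tilde u_nR(u_n)]=0$, and $R(s)/s$ is strictly increasing. Hence $\tilde u=u$.

The same argument shows that only one positive soliton has $L_+$ positive definite on $\ell_0^2$. This property survives continuation, so $u$ coincides locally with its analytic continuation. This completes the proof.

**Passage through the peakon.** Let $g>2d$, and let $u$ be the real peakon with values $\sigma_j=\pm1$ on $S$. The derivative of Eq. (3) with respect to $u$ is $K-2M$, where

$$K=DL+\lambda,\qquad M=\mathrm{diag}\,[u_n(Lu)_n].$$

At $\lambda=0$ it maps $a$ to $D_n(La)_n$ outside $S$, and to $-2m_ja_j$ on $S$, where $m_j=\sigma_j(Lu)_j\ge g-2d$. This map is invertible. The peakon therefore lies on a branch analytic in $\lambda$, along which

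$$D_j=-\lambda/m_j+O(\lambda^2),\qquad j\in S.\tag{13}$$

For small $\lambda>0$ the branch is the cuspon with code $\sigma$. For small $\lambda<0$ it has $|u_n|<1$ everywhere.

Take $d=1$, $S=\{0\}$ and $\sigma_0=1$. On $\ell^2_0$ we have $L_\pm=L+O(\lambda)$. The maximum principle for $L_-$ shows that the branch is positive, and Step 3 identifies it with the regular soliton when $\lambda<0$. *So regular solitons, the peakon and the cuspons form one analytic family, and near the peakon $N+\ln|\lambda|$ is analytic in $\lambda$.*

### A. Stability of the solitons

*In every dimension, every positive cuspon is stable, whatever its set of peaks. More precisely, $\Delta(t)\le C\Delta(0)$ for all $t$ if $\Delta(0)$ is small. Nevertheless, every positive cuspon has $dN/d\omega_b>0$.*

Let $\delta=\Delta(0)$ be small. The signs of the $D_n$ are then those of $u$, and they remain so. The left side of Eq. (9) is conserved and is $O(\delta^2)$. The first term on the right gives $\|\phi(t)-c(t)u\|\le C\delta$ for some complex $c(t)$. The second term, taken at one fixed site, then gives $\big||c(t)|-1\big|\le C\delta$. This proves the bound, and with it global existence.

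Further, $L_+=L_-+2\lambda w^2$ is nonnegative and has no kernel. It is thus positive definite, and $X>0$ in Eq. (6). The VK criterion fails because it presupposes a negative eigenvalue of $L_+$.

At the peakon $N$ is infinite, and we use $P$ instead.

*In every dimension the single peakon is stable, again with $\Delta(t)\le C\Delta(0)$.*

Write $\phi=\phi_0u+r$, where $r_0=0$. Since $Lu=m\delta_0$,

$$H=m|\phi_0|^2+\langle r,Lr\rangle .\tag{14}$$

Near the orbit of $u$, the product $Q=\prod_{n\ne0}D_n$ is phase invariant, Lipschitz and bounded away from zero. While the solution stays there, conservation of $P=D_0Q$ gives

$$|D_0(t)-D_0(0)|=|D_0(0)|\left|\frac{Q(0)}{Q(t)}-1\right|\le C\delta\,[\delta+\Delta(t)].$$

Conservation of $H$ now gives $\|r(t)\|^2\le C\delta[\delta+\Delta(t)]$. Also $\Delta(t)\le\|r(t)\|+C\delta$. Hence $\Delta(t)\le C\delta$, and by continuity the solution never leaves the neighborhood.

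*For $d=1$ and all $2<E<g$, the regular soliton is stable if $dN/d\omega_b<0$. If $dN/d\omega_b>0$, it is unstable and has exactly one eigenvalue $\Lambda>0$.*

If $X\ne0$, the splitting $\ell^2=\mathbb R L_+^{-1}w\oplus w^\perp$ is orthogonal for the form of $L_+$. This form takes the value $X$ at $L_+^{-1}w$. By Step 2, $L_+$ is positive definite on $w^\perp$ if $X<0$, and has exactly one negative direction there if $X>0$.

In the first case, take the conserved functional $\mathcal F+C[N-N(u)]^2$. Its second-order part is

$$\langle a,L_+a\rangle+4C\langle w,a\rangle^2+\langle b,L_-b\rangle .$$

For large $C$ this is positive definite transversally to the orbit, so the functional is a Lyapunov function.

In the second case, put $B=DL_-D\ge0$, whose range is $w^\perp$. The nonzero spectrum of $T$ is that of $B^{1/2}L_+B^{1/2}$, which has exactly one negative eigenvalue.

### B. Bound states and their stability

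In-phase bound states of cuspons were proved stable above. The other sign patterns behave as follows.

*Let $E>g\ge2d$. A real cuspon is stable if and only if all its peaks have the same sign. For $d=1$, the number of unstable eigenvalues equals the number of pairs of consecutive peaks with opposite signs. These eigenvalues are real.*

Here $B=DL_+D$ is positive definite, and $T=BL_-$ is similar to $B^{1/2}L_-B^{1/2}$. Hence the spectrum of $T$ is real, and $T$ has as many negative eigenvalues as $L_-$. If $u$ changes sign, $L_-$ has at least one.

For $d=1$ we use Sturm's theorem [16]: an eigenvector below the essential spectrum has as many sign changes as there are lower eigenvalues. It remains to count the sign changes of $u$. Take a maximal interval on which $u$ has one strict sign. At the maximum of $|u|$ on it, $(Au)_n/u_n\le2$. Outside $S$, however, $(Au)_n/u_n=g+\lambda/D_n\ge E>2$. So every such interval contains a peak, and $u$ changes sign exactly as often as its code.

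On the other side of the peakon the count is reversed.

*Let $d=1$, $g=2\cosh\gamma>2$, and fix a code. For small $\lambda<0$, the number of unstable eigenvalues on the branch (13) equals the number of pairs of consecutive peaks with equal signs. In particular, the spectrum is purely imaginary exactly when the signs alternate. For two peaks at distance $l$, the pair of eigenvalues responsible for the exchange is*

$$\Lambda^2=-4\sigma_1\sigma_2\,\frac{\sinh\gamma}{\sinh\gamma l}\,\lambda+O(\lambda^2).\tag{15}$$

The operator $T=(K-2M)K$ is analytic in $\lambda$. At $\lambda=0$ we have $MK=0$, so $T=K^2$. The space then splits into two invariant parts. One is $\ker K$, which consists of the solutions of $Lb=0$ outside $S$ and is parametrized by $b|_S$. The other is $\{b:b|_S=0\}$. There $K$ is a product of two positive definite operators, so its spectrum is positive.

Zero is thus an isolated semisimple eigenvalue of $T$. Its first-order splitting is given by the projection of $T'=dT/d\lambda$ onto the eigenspace [17]. For $b\in\ker K$ and $j\in S$, Eq. (13) gives

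$$(T'b)_j=-2m_j(K'b)_j=2\left[(Lb)_j-m_jb_j\right].$$

Number the peaks consecutively, let $l_j$ be their spacings, and put $b_j=\sigma_j\xi_j$. Solving $Lb=0$ between the peaks shows that this matrix is twice the matrix of the form

$$\sum_j\sigma_j\sigma_{j+1}\frac{\sinh\gamma}{\sinh\gamma l_j}(\xi_{j+1}-\xi_j)^2 .$$

The matrix of the form is tridiagonal with nonzero off-diagonal entries, so its eigenvalues $\eta_i$ are simple. One is zero, and the number of positive ones is the number of equal-sign pairs. The small eigenvalues of $T$ are $2\lambda\eta_i+O(\lambda^2)$. They are real, because $T$ is real and the $\eta_i$ are distinct. The one with $\eta_i=0$ vanishes exactly, since $Tu=0$.

It remains to treat the complementary spectral subspace, which tends to $\{b|_S=0\}$ as $\lambda\to0$. By Eq. (13), $L_-$ extends continuously to $\lambda=0$, where its form on $\{b|_S=0\}$ is that of $L$. So $L_-$ defines an inner product on the complementary subspace for small $\lambda$. Since $L_-T$ is symmetric, $T$ is self-adjoint in this inner product. Its spectrum there is real, and it stays positive by continuity. This proves the count and Eq. (15).

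At the exchange point itself, neither configuration is stable.

*In every dimension, every peakon with two or more peaks is unstable, whatever their positions and phases.*

Multiply $u$ by $1+\delta$ at one peak $j_1$, and by $1-\delta$ at the other peaks. Then $P\ne0$, and for all time $D_{j_1}<0$ and $0<D_n\le1$ for $n\ne j_1$. Suppose that the solution stays in a small neighborhood of the orbit of $u$. The phases $\alpha_j=\arg\phi_j$ at the peaks obey

$$\dot\alpha_j=-D_j\,\mathrm{Re}\frac{(L\phi)_j}{\phi_j},\qquad\mathrm{Re}\frac{(L\phi)_j}{\phi_j}\ge c\equiv\frac{g-2d}2 .$$

Therefore

$$\frac d{dt}\sum_{j\in S}(\alpha_{j_1}-\alpha_j)\ge c\sum_{j\in S}|D_j|\ge c\,|P|^{1/|S|}>0 .$$

The phase differences grow without bound, which is impossible near the orbit. Since $\delta$ is arbitrarily small, $u$ is unstable.

## IV. THE INSTABILITY ISLAND AND THE CONTINUUM LIMIT

We now study the sign of $X$ for the regular solitons. Throughout, $d=1$, $g=2\cosh\gamma$ and $\kappa=g-E$. Two general bounds will be used.

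First, test the positivity of $L_+$ on $\ell_0^2$ with the vector $\sin[\pi j/(n+1)]$, $1\le j\le n$. Since $u$ is monotone, we get

$$R'(u_n)\le E-2+\frac{\pi^2}{(n+1)^2},\qquad n\ge1 .\tag{16}$$

Second, let $v\in\ell^2$ satisfy $v_0=1$ and $(L_+v)_n=0$ for $n\ne0$. By the maximum principle $v\ge0$. Write $L_+v=-s\delta_0$. The splitting $\mathbb Rv\oplus\ell^2_0$ is orthogonal for $L_+$, so

$$X=X_0-\langle w,v\rangle^2/s,$$

where $X_0$ is defined like $X$, but with $L_+$ and $w$ restricted to $n\ne0$. From $L_+u=-2\kappa uw^2$ and $w_0\le\langle w,v\rangle$,

$$0<su_0=2\kappa\sum_nu_nw_n^2v_n\le2\kappa u_0w_0\langle w,v\rangle\le2\kappa u_0\langle w,v\rangle^2 .$$

Consequently,

$$\frac{dN}{d\omega_b}\le2X_0-\frac1\kappa .\tag{17}$$

**High frequencies.** *For $\omega_b\le-4$, the single-peak family is stable at every $\mu<0$.*

Only the regular solitons remain to be treated. For $n\geq0$, put $r_n=u_{n+1}/u_n\le1$, $r=r_0$ and $f_n=E-\kappa u_n^2/D_n$. The $f_n$ are nondecreasing and tend to $E$. Equation (10) gives $f_0=2r$, and $f_n=r_n+1/r_{n-1}$ for $n\ge1$. We have $r<1$, since $r=1$ would make $u$ constant.

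Also $r_1\le r$. Otherwise the $r_n$ would increase, by induction, to a limit $r_\infty\le1$. This would give $E=r_\infty+1/r_\infty\le r_1+1/r_1<f_1$, which is false.

Now $E-r-1/r\le E-f_1\le r^2(E-f_0)$, which simplifies to $E\le2r+1/r$. For $E\ge4$ this forces $r<0.3$. The argument given for $r_1$ applies at every site, so the $r_n$ are nonincreasing and $u_n\le r^nu_0$. For $n\geq1$ we have $D_n^2\ge1-2u_n^2\ge D_0$, and therefore

$$\kappa w_n^2\le r^{2n}(E-f_0)\le r^{2n-1}.$$

Moreover $R'(u_n)\le3\kappa w_n^2$, and on the half-line $\langle a,Aa\rangle\le a_1^2+2\sum_{n\ge2}a_n^2$. On $\ell_0^2$ this gives

$$L_+\ge\min(E-1-3r,\;E-2-3r^3)>1.9 .$$

Hence $2\kappa X_0\le4r/[1.9(1-r^2)]<1$, and the right side of Eq. (17) is negative.

**The band edge.** *For each $g>2$, there are stable regular solitons with $E$ arbitrarily close to $2$.*

Let $\beta^2=E-2\to0$. Since $R'(u)\ge3\kappa u^2/D$, Eq. (16) gives $u_n^2\le C(\beta^2+n^{-2})$. For $n\ge\pi/\beta$ it also gives $(Au)_n\ge(2+\beta^2/3)u_n$, so $u$ decays there at a rate at least proportional to $\beta$. Hence $\sum_{n\ge n_0}u_n^2\le C(\beta+1/n_0)$ for every $n_0\geq1$.

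Any pointwise limit of $u$ is a bounded concave sequence on $\mathbb Z$. It is thus constant, and so zero. It follows that $N\to0$ as $\omega_b\to-2$. As $N>0$, the slope $dN/d\omega_b$ is negative at frequencies arbitrarily close to $-2$.

**Near the continuum limit.** The limit $|\mu|\to1$ corresponds to $\gamma\to0$. Define

$$\kappa_*=\frac{6\gamma^3}{\pi^2}\simeq\frac{12\sqrt2}{\pi^2}\,(1-|\mu|)^{3/2}.\tag{18}$$

*There is a constant $\theta_0>0$ such that, for each $\varepsilon\in(0,1)$ and all sufficiently small $\gamma$, the regular soliton is stable for $0<\kappa\le(1-\varepsilon)\kappa_*$ and unstable for $(1+\varepsilon)\kappa_*\le\kappa\le\theta_0\gamma^2$.*

Put $\theta=\kappa/\gamma^2$ and $x=\gamma n$, with $n\ge1$. Let $\gamma$ and $\theta$ tend to zero independently. The constants below depend on neither.

We first control the profile. Equation (3) at $n=0$ gives $D_0\le\kappa/(g-2)\le\theta$. Since $R'(u)+\kappa\ge\kappa/D^2$, Eq. (16) gives

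$$\kappa/D_n\le C\sqrt\theta\,\gamma^2(1+1/x).$$

For $x\ge1$ it follows that $(Au)_n\ge2\cosh(\gamma/2)\,u_n$, whence $u_n\le Ce^{-x/2}$. Solving $Lu=\kappa w$ on the half-line, we obtain

$$u_n=u_0e^{-x}+\kappa\sum_{j\ge1}G_{nj}w_j,\qquad G_{nj}=\frac{\Gamma(x,\gamma j)}{\sinh\gamma},$$

where $\Gamma(x,y)=e^{-\max(x,y)}\sinh\min(x,y)\le\min(x,y)$. The last two bounds then yield

$$0\le u_n-u_0e^{-x}\le C\sqrt\theta\,x\,(1+|\ln x|).$$

So $w_n-W(x)\to0$ uniformly on compact subsets of $x>0$, where $W(x)=1/(2\sinh x)$. Using the same estimate for $x\le2$, and monotonicity beyond, we also get

$$D_n\ge c\min(x,1),\qquad w_n\le C(1+1/x)\,e^{-x/2}\qquad\text{for }x\ge\theta^2 .\tag{19}$$

The constant in Eq. (18) comes from the integral

$$I=\int_0^\infty\!\!\int_0^\infty W(x)\Gamma(x,y)W(y)\,dx\,dy=\int_0^\infty\frac{y\,dy}{e^{2y}-1}=\frac{\pi^2}{24}.$$

For stability, let $\kappa\le\kappa_*$. Then $\theta^2\le\gamma$, so Eq. (19) holds for all $n\ge1$, and

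$$\kappa(1+u_n^2)/D_n^2\le C\theta(\gamma^2+n^{-2}).$$

Hardy's inequality, $\sum_{n\ge1}a_n^2/n^2\le4\sum_{n\ge1}(a_n-a_{n-1})^2$ for $a_0=0$, shows that $L_+\ge(1-C\theta)L$ on $\ell_0^2$. Thus $X_0\le2[1+O(\theta)]\sum_{n,j\geq1}w_nG_{nj}w_j$. By Eq. (19) and dominated convergence, the double sum is $[I+o(1)]\gamma^{-3}$. Equation (17) becomes

$$\frac{dN}{d\omega_b}\le\frac{1+o(1)}{\kappa_*}-\frac1\kappa ,\tag{20}$$

which is negative for $\kappa\le(1-\varepsilon)\kappa_*$.

For instability we need a lower bound. For any real $\zeta\in\ell^2$,

$$2\langle w,\zeta\rangle-\langle\zeta,L_+\zeta\rangle=X-\langle\zeta',L_+\zeta'\rangle,\qquad\zeta'=\zeta-L_+^{-1}w .$$

Take $\zeta=z+tu$ and minimize the left side over $t$. At the minimum, $\zeta'$ is $L_+$-orthogonal to the negative direction $u$. Since the Morse index is one, $\langle\zeta',L_+\zeta'\rangle\ge0$. With $q_n=u_nw_n$, this gives

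$$X\ge2\langle w,z\rangle-\langle z,L_+z\rangle-\frac{\left(\sum_nq_n-\langle z,L_+u\rangle\right)^2}{2\kappa\sum_nq_n^2}.\tag{21}$$

Choose $z_n=\gamma^{-2}Z(\gamma|n|)$, with $Z$ smooth and compactly supported in $(0,\infty)$. The first two terms of Eq. (21) equal

$$2\gamma^{-3}\left[\int_0^\infty(2WZ-Z'^2-Z^2)\,dx+o(1)\right].$$

The supremum of this integral over $Z$ is $I$, because $\Gamma$ is the Dirichlet Green's function of $1-d^2/dx^2$.

For the last term, Eqs. (8) and (14) give

$$\sum_nq_n=\frac{\langle u,Lu\rangle}\kappa\ge\frac{2u_0^2\sinh\gamma}{\kappa}\ge\frac1{\theta\gamma}.$$

In comparison, $\langle z,L_+u\rangle=O(\theta/\gamma)$ is negligible. So is the contribution of the sites $\gamma|n|>\theta^2$ to $\sum_nq_n$, which is $O(\gamma^{-1}|\ln\theta|)$ by Eq. (19). At most $1+2\theta^2/\gamma$ sites remain. By the Cauchy-Schwarz inequality, the fraction in Eq. (21) is at most

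$$[1+o(1)]\,\frac{1+2\theta^2/\gamma}{2\kappa}=\frac{1+o(1)}{2\kappa}+o(\gamma^{-3}).$$

Therefore

$$\frac{dN}{d\omega_b}\ge\frac{1-o(1)}{\kappa_*}-\frac{1+o(1)}\kappa .\tag{22}$$

The right side is positive for $\kappa\ge2\kappa_*$ once $\gamma$ and $\theta$ are below a fixed constant $\theta_0$. In the range $(1+\varepsilon)\kappa_*\le\kappa\le2\kappa_*$ we have $\theta=O(\gamma)$, so it is positive there too for small $\gamma$. This completes the proof.

This result also accounts for the disagreement between Refs. [6] and [7]. Both concern solitons $e^{i\omega t}\varphi(x)$, $0<\omega<1$, of

$$i\psi_t+(1-|\psi|^2)\psi_{xx}+|\psi|^2\psi=0 .$$

After a change of time scale and phase, central differences with step $h$ turn this equation exactly into Eq. (2), with $g=2+h^2$ and $\kappa=h^2(1-\omega)$. By Eq. (18), the site-centered solitons of the scheme have a stable window next to $\omega=1$, of width $[1+o(1)]\,6h/\pi^2$. The window is present at every small step and closes as $h\to0$.

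## V. CONCLUSION

In the Salerno model with competing nonlinearities, the line $|\mu\omega_b|=2$ separates two mechanisms of stability. Beyond it, each positive cuspon is the global minimizer of $\mathcal F$ in an invariant region of phase space, and is stable in every dimension. Before it, the regular soliton of the chain is a saddle of index one and obeys the VK criterion. On the line itself, the single peakon is stable and all bound states are unstable. Across the line, the unstable modes of a one-dimensional bound state pass from the in-phase pairs of consecutive peaks to the out-of-phase pairs.

The unstable regular solitons are confined to $2<|\omega_b|<4$. They are present for all $|\mu|$ slightly below $1$, with stable solitons on both sides, and their distance in frequency from the peakon is given by Eq. (18).

We have not shown that they fill a single frequency interval for each $\mu$. The marginal points with $dN/d\omega_b=0$, regular solitons for $d\ge2$, and moving solitons are also left open.
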